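\documentclass[pra,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Breathing mode of a trapped Bose gas from weak coupling to unitarity:
bounds for every atom number and uniqueness of the maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the monopole frequency $\omega$ of a zero-temperature Bose gas in a spherical trap of frequency $\omega_H$, described by a local density functional with quantum pressure. For the functional fitted to Monte Carlo data by Rossi {\it et al.}, we prove that $\omega^2-4\omega_H^2$ lies between one third of its sum-rule value and that value, for every atom number $N$ and scattering length $a>0$. It follows that $\omega(a)$ is non-monotonic for every $N$. At large $N$ the frequency converges to a function of $N^{1/6}a$. We prove that this function rises strictly from $\sqrt5\,\omega_H$ to a single maximum and then falls strictly to $2\omega_H$. The uniqueness of the maximum follows from a general criterion on the equation of state, which holds in particular whenever the local polytropic index has a single peak.
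\end{abstract}

\maketitle

Experiments on resonant Bose gases \cite{exp} have raised the question of how collective frequencies evolve between weak coupling and unitarity. Rossi {\it et al.} \cite{rast} built a density functional on a Monte Carlo (MC) equation of state \cite{mc}. Solving it numerically for $N=500$ and $N=80000$, they found that the monopole frequency $\omega$ is non-monotonic in the scattering length $a$. Ding and Greene \cite{ding} found the same behavior with a renormalized interaction (see also \cite{sze}), and a similar effect occurs in Fermi superfluids \cite{fermi}. Analytic results cover the ends of the curve: the Thomas-Fermi (TF) value $\sqrt5\,\omega_H$ \cite{stri}, its Lee-Huang-Yang (LHY) increase \cite{shift}, and the unitary value $2\omega_H$ with its first correction \cite{unit}. Sum rules \cite{stri} add upper bounds. To our knowledge, neither a lower bound at finite $N$ nor the shape of the curve between its ends has been established.

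Here we prove such a bound and determine the shape at large $N$, for a class of equations of state which includes that of Ref.~\cite{rast}.

In units $\hbar=M=\omega_H=1$ the gas obeys
\beq
 i\partial_t\Psi=\Big[-\frac{\nabla^2}{2}+\frac{r^2}{2}+\mu(n)\Big]\Psi,\qquad
 \mu(n)=\frac{d(n\varepsilon)}{dn},\qquad \varepsilon=\varepsilon_B f(x),
 \label{nlse}
\eeq
where $n=|\Psi|^2$, $\varepsilon_B=(6\pi^2n)^{2/3}/2$ and $x=a(4\pi n/3)^{1/3}$. Let $\theta=x\,d/dx$, $G=(\theta+2)f$ and $F=(\theta+5)G$. The pressure is $P=n\varepsilon_BG/3$, the squared sound velocity is $c^2=\varepsilon_BF/9$, and the bulk modulus is $K=nc^2$. We measure the adiabatic and polytropic indices by
\beq
 \alpha=\frac{\theta G}{G}=\frac{3K}{P}-5,\qquad
 \beta=\frac{\theta F}{F}=3\,\frac{d\ln c^2}{d\ln n}-2 .
\eeq
Both equal 1 in Gross-Pitaevskii theory and 0 in a scale-invariant gas. They satisfy $d(\alpha P)/dn=\beta c^2$ and $\beta=\alpha+\theta\alpha/(5+\alpha)$. We use two hypotheses.

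(H1) The function $f$ is bounded and of class $C^3$. As $x\to0$ it has the thrice differentiable expansion $A_1x+A_2x^{5/2}+O(x^3)$, with $A_1,A_2>0$. Moreover $G>0$, $0<\alpha\le\alpha_m\le7$, $\beta\ge-2$, and $\alpha\to0$ as $x\to\infty$.

(H2) For each $\kappa>0$ at least one of the following holds:
(i) the set $\{x:\beta(x)>\kappa\}$ is an interval or is empty;
(ii) there is an $x_\kappa>0$ such that $\alpha\le\kappa$ for $x\ge x_\kappa$, and
\beq
 \Phi_\kappa(x)\equiv\int_0^x s^6G(s)^2[\alpha(s)-\kappa]\,ds>0\qquad{\rm for}\ 0<x\le x_\kappa .
\eeq

If $\beta$ has a single peak, (i) holds for all $\kappa$. Alternative (ii) allows for secondary oscillations, which are present in the fit of Ref.~\cite{rast}:
\beq
 f(x)=\left\{\begin{array}{ll}
 A_1x+A_2x^{5/2}+0.21\,x^3, & x\le0.3,\\
 0.45-0.33\tanh(0.54/x-1), & x\ge0.5 .
 \end{array}\right.
 \label{fit}
\eeq
Here $A_1=(4/3\pi^2)^{1/3}$ and $A_2=128\sqrt3A_1/(30\pi)$. On $[0.3,0.5]$, as prescribed in Ref.~\cite{rast}, $f$ is the polynomial of degree seven that makes it $C^3$. We show at the end that this fit satisfies (H1) and (H2), with $\alpha_m=1.66$.

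Let $\omega$ be the lowest nonzero radial frequency of Eq.~(\ref{nlse}) linearized about its ground state, and put $\kappa=\omega^2-4$. Let $\kappa_\infty$ be the same quantity in the hydrodynamic theory, where quantum pressure is dropped. By scaling, $\kappa_\infty$ depends only on $\bar a=N^{1/6}a$.

{\bf Theorem 1.} {\it Assume (H1). For every $N\ge1$ and $0<a<\infty$,
\beq
 0<\frac{\kappa_s}{1+6\alpha_m/5}\le\kappa\le\kappa_s\le\alpha_m,\qquad
 \kappa_s=\frac{3\int\alpha P\,d^3{\bf r}}{\int nr^2\,d^3{\bf r}},
 \label{bounds}
\eeq
where the integrals refer to the ground state. At fixed $N$, $\kappa_s\to0$ both for $a\to0$ and for $a\to\infty$.}

{\bf Theorem 2.} {\it Assume (H1) and (H2). There is an $\bar a_*>0$ such that $\kappa_\infty$ increases strictly on $(0,\bar a_*]$, from $1$ to a value $\kappa_*>1$, and decreases strictly to $0$ on $[\bar a_*,\infty)$.}

{\bf Theorem 3.} {\it Assume (H1). As $N\to\infty$, $\kappa\to\kappa_\infty(\bar a)$ uniformly for $\bar a\ge\bar a_1$, for any $\bar a_1>0$. If (H2) also holds, then $\sup_a\kappa\to\kappa_*$, and the maximizing values of $\bar a$ tend to $\bar a_*$.}

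The inequality $\kappa\le\kappa_s$ is the familiar sum-rule bound. For the fit (\ref{fit}), Theorem 1 gives $\kappa_s/3\le\kappa\le\kappa_s$ and $2<\omega<2.38$ at all $N$ and $a$.

We begin with the static properties. Primes denote $d/dr$, and integrals without a stated measure are over $dr$ on $(0,\infty)$. The energy is strictly convex in $n$. By standard arguments (see \cite{lsy} for the Gross-Pitaevskii case), its minimizer $n=e^{-W}$ is positive, radial and nonincreasing, with a Gaussian tail. The function $W$ is $C^4$ and its derivatives grow at most polynomially, so the integrations by parts below leave no terms at infinity. With chemical potential $\mu_0$ and $y=W'/r\ge0$, the stationary equation and its derivative are
\beq
 W''+\frac{2W'}{r}-\frac{W'^2}{2}=4[\mu_0-\mu(n)]-2r^2,\qquad
 (nr^4y')'=nr^4(y^2+4c^2y-4).
 \label{stat}
\eeq

{\it The function $y$ is nondecreasing.} Suppose that $y'<0$ on a maximal interval $(r_1,r_2)$. The flux $nr^4y'$ vanishes at $r_1$, so $y^2+4c^2y-4$ is negative at some point of the interval. It stays negative from there on, because $y$ decreases and $\beta\ge-2$ makes $c^2$ nonincreasing in $r$. The flux therefore keeps decreasing. Hence $r_2=\infty$ and $y'\le-{\rm const}/(nr^4)$ at large $r$, which contradicts $y\ge0$. In particular, $W''\ge y\ge0$.

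Introduce the radial and transverse stresses $T_\parallel=P+nW''/4$ and $T_\perp=P+ny/4$, and put $\cP(r)=\int_r^\infty nr\,dr$. Equation~(\ref{stat}) gives $T_\parallel'+2(T_\parallel-T_\perp)/r=-nr$. Since $T_\parallel\ge T_\perp\ge P$, it follows that $T_\parallel\ge\cP$. The same equation gives, for any test function $\chi$,
\beq
 \int r^2\big[T_\parallel(r\chi)'^2+2T_\perp\chi^2\big]=\int nr^4\chi^2+\int T_\parallel r^4\chi'^2 .
 \label{virial}
\eeq
The ratio $h=\cP/n=\int_0^\infty n(\sqrt{r^2+2s})\,ds/n(r)$ is nonincreasing, because $W$ is convex in $r^2$.

These facts imply a Poincar\'e inequality, by a classical one-dimensional argument \cite{klaa}. The function $\varphi=r^2-5h$ obeys $\varphi'\ge2r$ and $nr^4\varphi=-(\cP r^5)'$. For $r_1<r_2$ we have
\[
 [\chi(r_2)-\chi(r_1)]^2\le[\varphi(r_2)-\varphi(r_1)]\int_{r_1}^{r_2}\chi'^2/\varphi' .
\]
Integrating over both points with weight $nr^4$ gives
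\beq
 \int nr^4\chi^2\le\int\frac{\cP r^5}{\varphi'}\chi'^2\le\frac12\int T_\parallel r^4\chi'^2
 \qquad{\rm if}\quad\int nr^4\chi=0 .
 \label{poin}
\eeq

We now turn to the oscillations. A displacement ${\bf r}\,\eta(r)$ changes the density by $-n\sigma$, where $\sigma=r\eta'+m\eta$ and $m=3-rW'$. The Rayleigh principle for the linearized equation reads
\beq
 \omega^2=\inf_\eta\frac{Q}{\cN},\qquad
 Q=\int nr^2\Big(\frac{\sigma'^2}{4}+c^2\sigma^2\Big),\qquad \cN=\int nr^4\eta^2 ,
\eeq
where $\eta$ may be taken smooth, even, and constant at large $r$.

Insert $\sigma'=r\eta''+(1+m)\eta'+m'\eta$ and integrate the mixed products by parts, using $(nr^2)'=nr(m-1)$. This gives $Q=\int nr^4(\eta''^2/4+p\eta'^2+q\eta^2)$, with
\[
 p=c^2+\frac{1+m-3rm'}{4r^2}=c^2+\frac34W''+\frac y2+\frac1{r^2}.
\]
To find $q$, evaluate the bilinear form of $Q$ on the pair $(1,\eta)$. Since $nr^2\sigma=(nr^3\eta)'$, one obtains
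\[
 q=-\frac1r\Big[c^2m-\frac{(nr^2m')'}{4nr^2}\Big]' .
\]
By Eq.~(\ref{stat}) the bracket equals $3c^2-2r^2-2(\mu-\mu_0)$, so $q=4+\beta c^2y$. Finally we use $(\alpha P)'=-nr\beta c^2y$ and $K=(5+\alpha)P/3$. With $D=3\eta+r\eta'$, and hence $r^2D^2=r^4\eta'^2+3(r^3\eta^2)'$, we arrive at the exact identity
\beq
 Q-4\cN=\int\Big[\frac53Pr^4\eta'^2+\frac{\alpha}{3}Pr^2D^2\Big]
 +\int nr^4\Big[\frac{\eta''^2}{4}+\Big(\frac34W''+\frac y2+\frac1{r^2}\Big)\eta'^2\Big].
 \label{key}
\eeq
Every term is nonnegative. The second integral is the contribution of quantum pressure.

{\it Proof of Theorem 1.} The choice $\eta=1$ gives $\kappa\le\kappa_s$. Equation~(\ref{virial}) with $\chi=1$ gives $3\int Pr^2\le\int nr^4$. Thus $\kappa_s$ does not exceed the largest value of $\alpha$ in the cloud.

For the lower bound write $\eta=\bar\eta+\chi$, with $\bar\eta$ constant and $\int nr^4\chi=0$. Put
\[
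 S=\frac53\int T_\parallel r^4\chi'^2,\qquad Z^2=\frac13\int\alpha Pr^2D^2,\qquad \cN_0=\int nr^4 .
\]
Then $Q-4\cN\ge S+Z^2$ by (\ref{key}), and $\int nr^4\chi^2\le3S/10$ by (\ref{poin}). Since $(3\chi+r\chi')^2\le3[(r\chi)'^2+2\chi^2]$, Eq.~(\ref{virial}) yields
\[
 \frac13\int\alpha Pr^2(3\chi+r\chi')^2\le\alpha_m\Big(\frac3{10}+\frac35\Big)S .
\]
The triangle inequality now gives $|\bar\eta|\sqrt{\kappa_s\cN_0}\le Z+\sqrt{9\alpha_mS/10}$. By the Cauchy-Schwarz inequality,
\[
 \cN=\bar\eta^2\cN_0+\int nr^4\chi^2\le\Big[\frac{1+9\alpha_m/10}{\kappa_s}+\frac3{10}\Big](S+Z^2).
\]
Together with $\kappa_s\le\alpha_m$, this proves (\ref{bounds}).

For the limits, measure lengths in units of $N^{1/6}$ and densities in units of $N^{1/2}$. The density then has unit integral, $a$ becomes $\bar a$, and the gradient terms acquire the factor $\delta=N^{-2/3}\le1$. Since $f$ is bounded, so is the energy, uniformly in $N$ and $\bar a$. So is $\mu_0$, because $\mu(n)=\varepsilon_B(f+G/3)\le{\rm const}\times\varepsilon$. At the center $\nabla^2\sqrt n\le0$, and therefore
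\beq
 \mu(n(0))\le\mu_0\le{\rm const}.
 \label{center}
\eeq
Both $G$ and $f=x^{-2}\int_0^xsG\,ds$ are increasing and bounded. For $\bar a\ge\bar a_1$, Eq.~(\ref{center}) thus bounds $n(0)$ from above, and hence $\langle r^2\rangle$ from below. Now $\alpha P\propto n^{5/3}\theta G$, and $\theta G$ is bounded and vanishes as $x\to\infty$. Hence $\kappa_s\to0$ as $\bar a\to\infty$, uniformly in $N$. For $a\to0$ at fixed $N$ we use $\alpha P\le{\rm const}\times\bar an^2$. The kinetic energy bounds both $\int n^2d^3{\bf r}$ and $1/\langle r^2\rangle$, so again $\kappa_s\to0$. $\Box$

{\it Proof of Theorem 2.} In the hydrodynamic theory $\mu(n)=\mu_0-r^2/2$ for $r<R=\sqrt{2\mu_0}$, and only the first integral in (\ref{key}) remains. Thus
\beq
 \kappa_\infty=\min_\eta\frac{\int_0^Rr^4(K\eta'^2+\beta n\eta^2)}{\int_0^Rnr^4\eta^2}>0 .
 \label{hydro}
\eeq
We fix $a$ and vary $\mu_0$, which increases from $0$ to $\infty$ with $\bar a$. Rescaling $r$ by $R$ in (\ref{hydro}) shows that $\kappa_\infty$ is continuous in $\mu_0$.

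Take the local chemical potential $\mu\in[0,\mu_0]$ as the variable. Let a dot denote $d/d\mu$, and put $t=\mu_0-\mu=r^2/2$. Then $\dot P=n$, $\dot n=n^2/K$ and $\dot K=n(5+\beta)/3$. Writing $\kappa$ for $\kappa_\infty(\mu_0)$ in this proof, the minimizer satisfies
\beq
 2Kt^{5/2}\dot\eta=\int_0^\mu nt^{3/2}(\beta-\kappa)\eta\,d\mu ,
 \label{flux}
\eeq
and both sides vanish at $\mu_0$. This is a Sturm-Liouville problem with regular singular ends (near $\mu=0$, $n\sim\mu$ and $K\sim\mu^2$). Its lowest eigenfunction is positive and $C^1$ on $[0,\mu_0]$.

By (\ref{flux}), $\kappa$ is an average of $\beta$ with a positive weight. Since $\beta=1+(45A_2/16A_1)x^{3/2}+O(x^2)$, we have $\kappa_\infty\to1$ from above as $\mu_0\to0$. The estimate of $\kappa_s$ given above also holds for $\delta=0$, so $\kappa_\infty\to0$ as $\mu_0\to\infty$. A maximum $\kappa_*>1$ therefore exists. It suffices to show that $\kappa_\infty$ has no local minimum, strict or not, since a continuous function with this property is strictly monotonic on each side of its maximum.

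As in the theory of stellar pulsations \cite{ledo}, we pass to the Lagrangian pressure variation $\Pi=K(3\eta-2t\dot\eta)$. With $\Lambda=\kappa+5$, Eq.~(\ref{flux}) gives
\beq
 \dot\Pi=\Lambda n\eta,\qquad
 2\frac{d}{d\mu}\frac{t^{3/2}\dot\Pi}{n}=-\Lambda\frac{t^{1/2}\Pi}{K}.
 \label{pi}
\eeq
Hence $\Pi>0$ for $\mu>0$, and $\Pi\sim\mu^2$ near $0$. Continue $\Pi$ beyond $\mu_0$ as a $C^1$ function. The main step is to use this same function of $\mu$ as a trial function in a cloud with a different central chemical potential $\nu$. With $\tau=\nu-\mu$, define
\beq
 \cE(\nu)=\int_0^\nu\Big(2\tau^{3/2}\frac{\dot\Pi^2}{n}-\Lambda\tau^{1/2}\frac{\Pi^2}{K}\Big)d\mu ,
\eeq
which is a $C^1$ function of $\nu$. If $\Pi_\nu$ and $\Lambda_\nu$ solve (\ref{pi}) for that cloud, an integration by parts gives
\[
 \cE(\nu)=\int_0^\nu2\tau^{3/2}\frac{\Pi_\nu^2}{n}\Big(\frac{d}{d\mu}\frac{\Pi}{\Pi_\nu}\Big)^2d\mu
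 +(\Lambda_\nu-\Lambda)\int_0^\nu\tau^{1/2}\frac{\Pi^2}{K}\,d\mu .
\]
Thus $\cE(\nu)<0$ implies $\kappa_\infty(\nu)<\kappa_\infty(\mu_0)$.

For $\nu\le\mu_0$ the function $\cE$ factorizes. Substitute $\dot\Pi/n=\Lambda\eta$ and $\Pi/K=3\eta-2t\dot\eta$, and integrate the first term by parts. The terms containing $\eta$ without a derivative cancel, and since $t-\tau=\mu_0-\nu$ we find
\beq
 \cE(\nu)=2\Lambda(\mu_0-\nu)I(\nu),\qquad I(\nu)=\int_0^\nu\tau^{1/2}\,\Pi\,\dot\eta\,d\mu .
 \label{fact}
\eeq
In particular $\cE(\mu_0)=0$, and the slope of $\cE$ there is $-2\Lambda I(\mu_0)$. If $I(\mu_0)\ne0$, then $\cE$ is negative on one side of $\mu_0$, which is therefore not a local minimum. It remains to treat $I(\mu_0)=0$.

Suppose that (i) holds at the level $\kappa$. We count sign changes, as in the theory of total positivity \cite{karl}. The right side of (\ref{flux}) vanishes at both ends, and is in turn nonincreasing, increasing and nonincreasing (some of these stages may be absent). So there is a $\mu_1$ with $\dot\eta\le0$ below it and $\dot\eta\ge0$ above it. Since $\beta$ is not constant near $0$, $\dot\eta$ is not identically zero, and $I(\mu_0)=0$ forces both signs to occur. For $\mu_1<\nu<\mu_0$, the function $\rho(\mu)=[\max(\tau,0)/t]^{1/2}$ is nonincreasing, and strictly decreasing on $(0,\nu)$. Therefore
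\[
 I(\nu)=\int_0^{\mu_0}t^{1/2}\,\Pi\,\dot\eta\,[\rho(\mu)-\rho(\mu_1)]\,d\mu<0 .
\]
By (\ref{fact}), $\kappa_\infty(\nu)<\kappa_\infty(\mu_0)$ for all these $\nu$, so $\mu_0$ is not a local minimum.

Suppose instead that (ii) holds. We show that $I(\mu_0)$ cannot vanish. Put
\[
 \zeta=\frac{\Pi}{P},\qquad u=t^{1/2}\zeta,\qquad H=\frac{P^2}{n},\qquad
 w=P\Big(3-\frac{\Lambda P}{K}\Big)=\frac{3P(\alpha-\kappa)}{5+\alpha},\qquad J=2t^{3/2}H\dot\zeta .
\]
Equation~(\ref{pi}) becomes $\dot J=wu$, with $J(0)=0$ and $J=O(t^{3/2})$ near $\mu_0$. Using $\dot H=2P-P^2/K$, we obtain
\[
 \frac{d}{d\mu}\big(t^{1/2}H\dot u\big)=\frac{\zeta}{2}(w-\dot H)
 =\frac{\zeta P}{2}\Big[1-\frac{3(4+\kappa)}{5+\alpha}\Big]<0 ,
\]
because $\alpha\le7$. As $t^{1/2}H\dot u$ vanishes at $\mu=0$, it follows that $\dot u<0$.

Next, $P\propto x^5G$ and $d\mu\propto xF\,dx$, so $w\,d\mu$ is a positive multiple of $d\Phi_\kappa$. For $x\le x_\kappa$ this gives $J\propto u\Phi_\kappa-\int_0^\mu\Phi_\kappa\dot u\,d\mu>0$. For larger $x$, $J$ is nonincreasing and ends at zero. Hence $J\ge0$ throughout. In the present variables $\cE(\nu)=\int_0^\nu(2\tau^{3/2}H\dot\zeta^2+\tau^{1/2}w\zeta^2)\,d\mu$, and so
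\[
 -2\Lambda I(\mu_0)=\int_0^{\mu_0}\frac{3J\dot\zeta+\dot J\zeta}{2t}\,d\mu
 =\int_0^{\mu_0}\frac{J\dot u}{t^{3/2}}\,d\mu<0 .
\]
This completes the proof. $\Box$

{\it Proof of Theorem 3.} We use the rescaled variables. The factor $\delta$ now multiplies the second integral in (\ref{key}) and the gradient terms in the stresses. The properties $T_\parallel\ge\cP$ and $h'\le0$ are unchanged.

Let $N\to\infty$, with $\bar a$ tending to a finite positive limit. By (\ref{center}) the profiles are bounded, and they are monotonic with bounded $\langle r^2\rangle$. Any subsequence thus has a further subsequence that converges pointwise to a normalized density. Fatou's lemma and comparison with smooth trial states identify the limit as the TF minimizer $n_\infty$. They also show that $\langle r^2\rangle$ converges and that the kinetic energy, proportional to $\delta\int nr^2W'^2$, tends to zero. Consequently $P$ and $\cP$ both converge to the TF pressure, locally uniformly in $(0,R)$.

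For a fixed test function $\eta$, integrate the term with $W''$ by parts. The second integral in (\ref{key}) is then at most ${\rm const}\times\delta\int nr^2(1+W'^2)$, which tends to zero. Approximating the hydrodynamic eigenfunction in $C^1[0,R]$ gives $\limsup\kappa\le\kappa_\infty$.

Conversely, take test functions $\eta_N$ with $\cN=1$ whose quotients exceed the infimum by at most $1/N$. By (\ref{key}) and $\kappa\le\alpha_m$, the integrals $\int\cP r^4\eta_N'^2$ are bounded. A subsequence converges to some $\eta$, weakly in $H^1_{\rm loc}(0,R)$ and locally uniformly. By lower semicontinuity, the first integral in (\ref{key}), evaluated for $\eta$ and $n_\infty$, is at most $\liminf\kappa$.

We must check that no norm is lost at the ends. Near the origin, Hardy's inequality bounds $\int_0^{R/2}r^2\eta_N^2$, so the region $r<\epsilon$ contributes $O(\epsilon^2)$ to $\cN$. Near the surface, for $r_1<R$, we use $nr=-\cP'$ and the monotonicity of $h$:
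\[
 \int_{r_1}^\infty nr^4\eta_N^2=\big[\cP r^3\eta_N^2\big]_{r_1}+\int_{r_1}^\infty\cP\,(r^3\eta_N^2)'
 \le\big[h\,nr^3\eta_N^2\big]_{r_1}+\frac{3h(r_1)}{r_1^2}+{\rm const}\,\frac{\sqrt{h(r_1)}}{r_1}.
\]
As $N\to\infty$, $h(r_1)$ tends to the TF ratio $P/n$, which is $O(R-r_1)$. Since $n_\infty\eta^2$ is integrable near $R$, there is a sequence $r_1\to R$ along which $(R-r_1)n_\infty\eta^2\to0$. The limit of the right side vanishes along it. Thus $\eta$ has unit norm, and $\kappa_\infty\le\liminf\kappa$.

Since $\kappa_s\to0$ uniformly in $N$ as $\bar a\to\infty$, the convergence is uniform for $\bar a\ge\bar a_1$. For $\bar a\to0$, Eq.~(\ref{center}) shows that the central value of $x$ tends to zero, again uniformly in $N$. In that limit $\kappa\le\max\alpha\to1<\kappa_*$, where the maximum is over the cloud. The remaining statements follow from Theorem 2. $\Box$

Finally, we verify (H1) and (H2) for the fit (\ref{fit}).

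For $x\le0.3$, $G$ and $F$ are sums of the powers $x$, $x^{5/2}$ and $x^3$ with positive coefficients. Hence $\alpha$ and $\beta$ increase strictly from 1.

For $x\ge0.5$ put $s=0.54/x\le1.08$, $T=\tanh(s-1)$ and $z=-2sT$. Then $|z|\le1/2$, with $z\le0$ for $s\ge1$. Direct differentiation gives
\[
 \theta G=0.33\,s(1-T^2)(1-z),\qquad
 -\frac{\theta^2G}{\theta G}=\frac{1-z-z^2+2s^2(1-T^2)}{1-z}\in(0,5].
\]
So $\theta G$ is positive and decreasing, and $\theta F\ge0$. It follows that $\alpha$ decreases to zero and that $0\le\beta<\alpha\le\alpha(0.5)<0.346$.

On $[0.3,0.5]$ we use the Bernstein basis $B_i=\binom7iX^i(1-X)^{7-i}$, with $X=(x-0.3)/0.2$. These functions are nonnegative and sum to one. For $k\le3$, the $k$th forward difference of the coefficients $f_i$ at $i=0$ equals $0.2^k(7-k)!\,f^{(k)}(0.3)/7!$. The backward differences at $i=7$ are given likewise by $f^{(k)}(0.5)$. The operator $\theta$ acts on the coefficients of a polynomial $g$ as
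\[
 (\theta g)_i=1.5\,(7-i)(g_{i+1}-g_i)+2.5\,i\,(g_i-g_{i-1}).
\]
These rules produce Table~\ref{tab}, whose last column contains
\[
 w_i=\int_{0.3}^{0.5}x^6B_i\,dx=\frac1{70}\sum_{j=0}^6\binom7i\binom6j\binom{13}{i+j}^{-1}0.3^{6-j}\,0.5^j .
\]

\begin{table}
\caption{Bernstein coefficients of the fit on $[0.3,0.5]$, rounded to the digits shown.}
\label{tab}
\begin{tabular}{crrrrrrr}
\hline
$i$ & $f_i$ & $G_i$ & $(\theta G)_i$ & $(\theta G)_i/G_i$ & $F_i$ & $(\theta F)_i$ & $10^4w_i$\\
\hline
0 & 0.2191037 & 0.75790 & 1.2162 & 1.605 & 5.006 & 8.472 & 0.2980\\
1 & 0.2495507 & 0.87373 & 1.4439 & 1.653 & 5.813 & 9.006 & 0.4576\\
2 & 0.2827188 & 1.00199 & 1.5791 & 1.576 & 6.589 & 6.577 & 0.6716\\
3 & 0.3188134 & 1.12703 & 1.3131 & 1.165 & 6.948 & $-0.686$ & 0.9521\\
4 & 0.3552629 & 1.18957 & 0.4371 & 0.367 & 6.385 & $-10.489$ & 1.3129\\
5 & 0.3807188 & 1.14774 & $-0.4330$ & $-0.377$ & 5.306 & $-10.287$ & 1.7699\\
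6 & 0.4034202 & 1.17772 & 0.4852 & 0.412 & 6.374 & 16.094 & 2.3408\\
7 & 0.4236562 & 1.20144 & 0.4152 & 0.346 & 6.422 & 0.850 & 3.0455\\
\hline
\end{tabular}
\end{table}

The table shows that $\alpha<1.66$. It also shows that $\beta>-2$, since $(\theta F)_i+2F_i>0$ for all $i$. Let $v=X/(1-X)$. The only negative term of $\theta G$ is $i=5$, and the terms $i=4,5,6$ sum to at least $X^4(1-X)^3(15.2-9.1v+3.3v^2)\ge0$. Hence $\alpha>0$, and (H1) holds. For (H2) we distinguish three ranges of $\kappa$.

If $\kappa\ge1$, put $d_i=(\theta F)_i-\kappa F_i$. Then $\beta-\kappa$ has the sign of $\sum_i\binom7id_iv^{i-1}$. The terms $i=2,3,4$ are negative and decreasing in $v$. So is the sum of the terms $i=5,6,7$, because its derivative is at most $v^3(-1309+341v-33v^2)<0$. If $d_0\ge0$, the whole sum is decreasing. If $d_0<0$, then also $d_1<0$, and the sum is negative. In either case $\beta-\kappa$ can change sign on $[0.3,0.5]$ only once, from positive to negative. With the two outer regions, this proves (i).

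If $0.415\le\kappa<1$, the coefficients $(\theta G)_i-\kappa G_i$ change sign exactly once. By Descartes' rule, and by the behavior in the outer regions, $\alpha-\kappa$ changes sign exactly once on $(0,\infty)$, from positive to negative. This proves (ii).

If $\kappa<0.415$, we use $\Phi_\kappa\ge\Phi_{0.415}$. By the previous case, $\Phi_{0.415}$ first increases and then decreases. An integration by parts gives $2\Phi_{0.415}(x)=x^7G^2-7.83\int_0^xs^6G^2ds$. For $x\le0.3$ we have $G\le G_0x/0.3$, and on $[0.3,0.5]$ convexity gives $G^2\le\sum_iG_i^2B_i$. Therefore
\[
 \int_0^{0.5}x^6G^2dx\le\frac{0.3^7G_0^2}{9}+\sum_iw_iG_i^2<1.438\times10^{-3},\qquad
 \frac{0.5^7G_7^2}{7.83}>1.440\times10^{-3}.
\]
Thus $\Phi_\kappa>0$ on $(0,0.5]$. Since $\alpha$ decreases for $x\ge0.5$, (ii) holds with $x_\kappa$ the first point $x\ge0.5$ at which $\alpha\le\kappa$. This completes the verification.

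In conclusion, for the density functional of Ref.~\cite{rast} the monopole frequency is strictly above $2\omega_H$ at every $N$ and finite $a>0$, and returns to this value at both ends. Its shift $\omega^2-4\omega_H^2$ is fixed within a factor of three by the ground-state profile. At large $N$ the TF value $\sqrt5\,\omega_H$ is exceeded, and the limiting curve has exactly one peak, at $a=\bar a_*N^{-1/6}\sqrt{\hbar/(M\omega_H)}$. We have proved uniqueness of the peak for this limiting curve only. At finite $N$ our results locate the global maximum asymptotically, but do not exclude small secondary ones. All statements concern the lossless functional (\ref{nlse}), rather than the underlying many-body problem.

\end{document}
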